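# Failure of homogenization for unbounded integral functionals of rubber elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a rubber with finitely extensible chains and finite compressibility need not homogenize. In every dimension $d\ge2$, any finitely extensible matrix can be filled with a periodic array of disjoint, congruent, rigid or almost rigid balls, of arbitrarily small volume fraction, so that no effective energy density exists. On an open set of volume-preserving affine deformations the $\Gamma$-liminf and the $\Gamma$-limsup differ, and they can be finite with an arbitrarily large ratio. For a second array no subsequence $\Gamma$-converges to an integral functional, even after independent random deletion of balls. Finally, finiteness of the limit energy at a given shear can be made equivalent to any prescribed tiling problem, and the multi-cell formula can then be wrong. In particular, the theorem of Duerinckx and Gloria on integrands with convex growth does not extend to the model with finite compressibility that motivated it.

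**Contents.** 1. Introduction. 2. Main results. 3. Construction of the microstructure. 4. Proof of the main results. A. Appendix.

## 1. Introduction

Set $Q:=(-1,1)^d$ with $d\ge2$. A hyperelastic composite with a microstructure of size $\varepsilon$ is described by the functional
$$I_\varepsilon(u):=\frac1{|Q|}\int_QW\Big(\frac x\varepsilon,\nabla u(x)\Big)dx,\qquad u\in W^{1,1}(Q;\mathbb R^d),$$
with $W$ periodic or stationary in its first variable. The composite *homogenizes* if $I_\varepsilon$ $\Gamma$-converges to an integral functional. The physics of polymer networks [1, 13] leads to integrands
$$W(y,\Lambda)=V(y,\Lambda)+g(\det\Lambda).\tag{1.1}$$
The convex function $V(y,\cdot)$ has a bounded domain, because chains have finite length. The convex function $g$ models the steric effect, which limits compression.

Duerinckx and Gloria [13] proved homogenization of (1.1) when $g(\det\Lambda)\le C(1+V(y,\Lambda))$. They point out that this bound excludes the finite compressibility of matter, and they name the homogenization of the steric effect as a central open problem.

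When the growth of $W$ is governed by a convex function, the theory is well developed:

(i) Polynomial growth was treated by Braides [6] and Müller [19] for periodic media, and by Dal Maso and Modica [11] and Messaoudi and Michaille [17] for random media.

(ii) Anza Hafsa and Mandallena [2] allowed a convex bound with a fixed, possibly bounded domain.

(iii) Duerinckx and Gloria [13] allowed a random convex bound with a variable domain. Their coercivity assumption was later weakened by Ruf and Schäffner [22] for convex integrands, and by Aruta, Prinari and Solombrino [4] under Orlicz growth.

For constraints on the determinant, the literature contains the following partial results:

(iv) The examples in [2, 3] blow up as $\det\Lambda\downarrow0$, but their domains are convex and not frame-indifferent.

(v) Neukamm and Schäffner [20] treated regular periodic composites under small loads.

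(vi) Ruf and Schäffner [23], building on Conti and Dolzmann [9], bounded the $\Gamma$-limsup by the multi-cell formula for incompressible materials without a limit on extension.

We show that homogenization of (1.1) is false in general once compressibility is finite, that is, once $g=\infty$ below some positive volume. This includes incompressible rubber. It is also false for rigid balls in a finitely extensible matrix, whatever the steric term of the matrix. The effective energy density may fail to exist (Theorem 2.2), subsequential limits may all be nonlocal (Theorem 2.3), and the multi-cell formula may be wrong (Theorem 2.4). We do not decide the case in which $g$ is finite on all of $(0,\infty)$ in every phase.

Nonlocal limits are known to occur when the contrast and the geometry change along the sequence, see Camar-Eddine and Seppecher [7]. Here the integrand is fixed, and all deformations of finite energy are uniformly Lipschitz.

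The proof makes the composite check an arbitrary local rule on a two-dimensional array of symbols. We first build a linkage with exactly two positions, both reached by volume-preserving maps (Lemma 3.1). Stacks of such switches confine the relative displacement of two rigid bodies to any prescribed finite set (Proposition 3.2). Because the matrix is finitely extensible, the rigid bodies can be replaced by thin chains of nearly touching balls (Lemma 3.3). Deformations of finite energy then correspond to valid patterns (Proposition 3.4), and it remains to choose the rule.

Several ingredients have precedents. Milton [18] used linkages to prescribe the macroscopic deformations of periodic structures. Combinatorial rules and Wang tiles appear in the design of nonperiodic metamaterials [10, 24], where they govern the architecture. Here the architecture is periodic and the tiling is carried by the deformation. The simulation of Turing machines by tiles is classical [5, 21], and Chazottes and Hochman [8] used computation in tilings to prevent the convergence of Gibbs states at zero temperature.

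Section 2 states the results, Section 3 constructs the microstructure, and Section 4 deduces the theorems. The appendix contains two quoted results and a perturbation lemma.

## 2. Main results

We write $|\Lambda|$ for the Frobenius norm, and set
$$\mathfrak d(\Lambda):=\operatorname{dist}(\Lambda,SO(d)),\qquad F_s:=\operatorname{Id}+s\,e_1\otimes e_2,\qquad Q_N:=NQ.$$
Rigid motions always preserve orientation.

Three arbitrary constants $L>0$, $\delta\in(0,1)$ and $\phi>0$ are fixed throughout. A *filler* is a $4\mathbb Z^d$-periodic union of pairwise disjoint closed balls of equal radius, with volume fraction less than $\phi$. Given $E\subset\mathbb R^d$ and $\eta>0$, we consider Borel integrands $W:\mathbb R^d\times\mathbb R^{d\times d}\to[0,\infty]$ of the following type.

**Hypothesis 2.1.**

(a) *Finite extensibility:* $W(y,\Lambda)=\infty$ if $|\Lambda|>L$.

(b) *Almost rigid particles:* $W(y,\Lambda)=\infty$ if $y\in E$ and $\mathfrak d(\Lambda)>\eta$.

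(c) *Deformable matrix:* $W$ is bounded on
$$\mathcal K:=\big(E\times SO(d)\big)\cup\big((\mathbb R^d\setminus E)\times\{\Lambda\in SL(d):\mathfrak d(\Lambda)\le\delta\}\big).$$

Let $I^-$ and $I^+$ be the $\Gamma$-liminf and $\Gamma$-limsup of $I_\varepsilon$ in $L^1(Q;\mathbb R^d)$ as $\varepsilon\downarrow0$. By (a), the uniform topology gives the same functionals. Let $\overline W^\pm(\Lambda)$ be the value of $I^\pm$ at the map $x\mapsto\Lambda x$. An effective energy density would have to equal both $\overline W^-$ and $\overline W^+$.

### 2.1. Nonexistence of the effective energy density

**Theorem 2.2** (No effective energy).

(i) *There exist a filler $E$, a number $\eta>0$ and a nonempty open subset $\mathcal F$ of $SL(d)$ such that, for every $W$ satisfying Hypothesis 2.1,*
$$\overline W^-(\Lambda)<\infty=\overline W^+(\Lambda)\qquad\text{for all }\Lambda\in\mathcal F.$$

(ii) *For every $M>1$ there exist a filler $E$, a number $\eta>0$ and a nonempty open subset $\mathcal F$ of $SL(d)$ with the following property. If $W$ satisfies Hypothesis 2.1 and*
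$$W\ge M^{-1}\mathfrak d^2\ \text{ everywhere},\qquad W\le M\mathfrak d^2\ \text{ on }\mathcal K,\tag{2.1}$$
*then*
$$M\,\overline W^-(\Lambda)<\overline W^+(\Lambda)<\infty\qquad\text{for all }\Lambda\in\mathcal F.$$

The proof gives some additional information.

- The set $\mathcal F$ can be taken arbitrarily close to the identity.
- The lower bounds use only boundary values. Hence, for $\Lambda\in\mathcal F$ and all small $\varrho>0$, the cell problem $\inf\{I_\varepsilon(u):|u-\Lambda x|\le\varrho\text{ on }\partial Q\}$ has no limit as $\varepsilon\downarrow0$.
- All competitors in this paper are volume-preserving bi-Lipschitz homeomorphisms. Imposing global injectivity therefore changes none of the theorems.

### 2.2. Nonlocality in periodic and random media

Passing to a subsequence does not restore homogenization, and neither does independent disorder.

**Theorem 2.3** (No local limit). *There exist a filler $E$ and $\eta,\gamma,\mathsf p_0>0$ with the following property. Obtain $E'$ by deleting the balls of $E$ independently with probability $\mathsf p\in[0,\mathsf p_0]$. Almost surely, every $W$ satisfying Hypothesis 2.1 for $E'$ and $\eta$ obeys*
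$$\overline W^+(\operatorname{Id})<\infty,\qquad\overline W^+(F_\gamma)<\infty,\qquad I^-(u_*)=\infty,$$
*where $u_*(x):=x+\gamma\max(x_2,0)e_1$. In particular, no subsequence of $(I_\varepsilon)$ $\Gamma$-converges to a functional $\int_Qf(x,u,\nabla u)\,dx$ with $f\ge0$.*

The last assertion follows because $u_*$ coincides, on each half of $Q$, with one of two maps of finite limit energy. The case $\mathsf p=0$ is periodic.

### 2.3. Tilings and the multi-cell formula

A set of *Wang tiles* is a finite set of unit squares with coloured sides. A tiling places a copy of a tile at each point of $\mathbb Z^2$ so that adjacent sides match.

**Theorem 2.4** (Tilings). *For every set $\mathcal T$ of Wang tiles there exist a filler $E$, a number $\eta>0$ and a nonempty open subset $\mathcal F$ of $SL(d)$ such that the following holds for every $W$ satisfying Hypothesis 2.1 and every $\Lambda\in\mathcal F$.*

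(i) *If $\mathcal T$ tiles the plane, then $\overline W^+(\Lambda)<\infty$. Otherwise $\overline W^-(\Lambda)=\infty$.*

(ii) *If $\mathcal T$ has no doubly periodic tiling, then*
$$\inf_{k\in\mathbb N}\ \inf_{\varphi\in W^{1,1}_{\rm per}(Q_{2k};\mathbb R^d)}\frac1{|Q_{2k}|}\int_{Q_{2k}}W(y,\Lambda+\nabla\varphi)\,dy=\infty.$$

Berger [5] constructed tile sets that tile the plane but not periodically. For these, the multi-cell formula of [6, 19] is infinite on $\mathcal F$, even with periodic boundary conditions, while the $\Gamma$-limsup is finite there.

### 2.4. Application to nonlinear elasticity

The theorems apply directly to rigid balls in the incompressible Gent material [15]. Its energy is
$$-\frac{\mu J_m}2\log\Big(1-\frac{|\Lambda|^2-d}{J_m}\Big)\qquad\text{if }\det\Lambda=1\text{ and }|\Lambda|^2<d+J_m,$$
and $\infty$ otherwise, with arbitrary $\mu,J_m>0$. In the balls, $W$ is $0$ on $SO(d)$ and $\infty$ elsewhere. Condition (2.1) holds for all large $M$.

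We now turn to (1.1), with the same steric term in both phases. Let $f:[0,\infty)\to[0,\infty]$ be convex, nondecreasing and lower semicontinuous, finite on $[0,1)$ and infinite on $(1,\infty)$. Let $g:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous, with $J_*:=\inf\operatorname{dom}g\in(0,\infty)$. Set $a_*:=\sqrt d\,J_*^{1/d}$ and
$$W(y,\Lambda):=f\big(|\Lambda|/a(y)\big)+g(\det\Lambda),\qquad a:=a_0\mathbf 1_E+a_1\mathbf 1_{\mathbb R^d\setminus E}.\tag{2.2}$$
Both phases are isotropic, frame-indifferent and polyconvex, and they differ only in their chain length. The first term of (2.2) satisfies the assumptions of [13, Theorem 2.2].

**Corollary 2.5** (Finite compressibility). *For all such $f,g$ and every $a_1>a_*$, there exist a filler $E$ and $a_0\in(a_*,a_1)$ for which $I_\varepsilon$ does not $\Gamma$-converge. For another such pair $(E,a_0)$, no subsequence $\Gamma$-converges to an integral functional.*

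## 3. Construction of the microstructure

We identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}\subset\mathbb R^d$. We repeatedly use that the time-$t$ map of a divergence-free vector field with Lipschitz constant $K$ is bi-Lipschitz, has Jacobian $1$, and has gradient within $C(e^{K|t|}-1)$ of the identity.

### 3.1. A switch with two positions

Define a box and two *jaws* by
$$\mathcal J:=(-12,12)\times(-3,3),\qquad B^\pm:=\{x\in\mathcal J:\ \pm x_2>2,\ \text{ or }\ \pm x_2>1\text{ and }x_1>4\}.$$
For $\ell=1,2$, let $H_\ell(s):=(s^2+\ell^2)/(4\ell)$ if $|s|\le\ell$, and $H_\ell(s):=|s|/2$ otherwise.

We join the jaws by three short parallel struts, which prevent rotation, and by one long strut, which leaves only two positions.

**Lemma 3.1** (Switch). *There are absolute constants $m_0,C>0$ such that for every $|m|\le m_0$ there are four connected open subsets of $\mathcal J$, called struts, with the following properties.*

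(i) *There is a Lipschitz map $\Phi_m:\mathbb R^2\to\mathbb R^2$ with $\det\nabla\Phi_m=1$ and $|\nabla\Phi_m-\operatorname{Id}|\le C|m|$ that is a rigid motion on each strut and satisfies*
$$\Phi_m(x)=x+mH_1'(x_2)e_1\qquad\text{on }B^+\cup B^-\cup(\mathbb R^2\setminus\mathcal J).$$

(ii) *Let $v:\mathcal J\times\mathbb R^{d-2}\to\mathbb R^d$ be continuous. Assume that $v$ equals rigid motions $T_\pm$ on $B^\pm\times\mathbb R^{d-2}$, and is a rigid motion on $D\times\mathbb R^{d-2}$ for each strut $D$. Then $T_-^{-1}\circ T_+$ is the translation by $0$ or by $me_1$.*

*Proof.* For each $(c,\ell)\in\{(0,2),(6,1),(8,1),(10,1)\}$ set
$$\mathcal R:=(c-1,c+1)\times(-\ell,\ell),\qquad p:=(c+\tfrac m4,-\ell)\in\partial B^-,\qquad q:=(c-\tfrac m4,\ell)\in\partial B^+.$$
Let $l:=|q-p|/2$ and $\mathbf t:=(q-p)/(2l)$, and let $\mathbf n$ be a unit normal to $\mathbf t$. We use the coordinates $x=\frac{p+q}2+s\mathbf t+r\mathbf n$ and the width $\omega(s):=(l^2-s^2)/(8l)$. The strut is the lens
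$$D:=\{|s|<l,\ |r|<\omega(s)/2\},$$
with tips $p$ and $q$. Since $2\omega(s)\le\min\{(l-|s|)/2,\,l/4\}$, the larger lens $\{|r|<2\omega(s)\}$ lies in $\mathcal R$ for small $m$.

*Step 1. A shear that preserves the lengths of the struts.*

Take a smooth $\chi$ equal to $1$ on $[-2,2]$ and supported in $(-3,3)$, and put
$$\mathcal H(x):=H_1(x_2)+\chi(x_1)(H_2-H_1)(x_2).$$
Let $\Psi$ be the time-$m$ map of the Lipschitz field $(\partial_2\mathcal H,-\partial_1\mathcal H)$. For $|m|\le1$,
$$\Psi(x)=\begin{cases}x+mH_1'(x_2)e_1&\text{if }|x_1|\ge4\text{ or }|x_2|\ge2,\\ x+mH_2'(x_2)e_1&\text{if }|x_1|\le1.\end{cases}$$
Thus $\nabla\Psi=F_{m/2\ell}$ on $\mathcal R$. This matrix sends $q-p=(-m/2,2\ell)$ to $(m/2,2\ell)$, which has the same length. Since its determinant is $1$,
$$F_{m/2\ell}=O(\operatorname{Id}+\lambda\,\mathbf t\otimes\mathbf n)\qquad\text{with }O\in SO(2),\quad|\lambda|=|m|/(2\ell).$$

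*Step 2. Proof of* (i).

Take a smooth $\vartheta$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set $G:=\frac12r^2\vartheta(r/\omega(s))$ for $|s|<l$, and $G:=0$ otherwise. On the support of $G$ we have $|r|\le2\omega$, so $|\nabla G|\le C\omega$ and $|\nabla^2G|\le C$. Hence $G\in C^{1,1}(\mathbb R^2)$.

Let $\Xi$ be the time-$(-\lambda)$ map of $\partial_rG\,\mathbf t-\partial_sG\,\mathbf n$. It preserves the larger lens and is the identity outside it. On $\{|r|<\omega(s)\}$ the field is $r\mathbf t$. Trajectories starting in $D$ remain in this set, because $|\lambda|\le1$ and $|\omega'|\le1/4$ on $[-l,l]$. Therefore $\nabla\Xi=\operatorname{Id}-\lambda\,\mathbf t\otimes\mathbf n$ on $D$, and $\nabla(\Psi\circ\Xi)=O$ there.

The four rectangles $\mathcal R$ are disjoint from each other and from the jaws. Composing $\Psi$ with the four maps $\Xi$ gives $\Phi_m$.

*Step 3. Proof of* (ii).

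Write $Tx:=T_-^{-1}T_+x=Ax+\xi$. By continuity at the tips of a strut,
$$|T(q+y)-(p+y')|=|q-p+y-y'|\qquad\text{for all }y,y'\in\{0\}^2\times\mathbb R^{d-2}.$$
The choice $y=y'$ shows that $(A-\operatorname{Id})y=0$ for all such $y$. For the first short strut, the polynomial $t\mapsto|t(A-\operatorname{Id})e_1+Tq-p|^2$ takes the same value at $t=0,2,4$, because the other two short struts are its translates. So $Ae_1=e_1$. The rotation $A$ fixes a hyperplane pointwise, and hence $A=\operatorname{Id}$.

The choice $y'=0$ now gives $\xi\cdot y=0$ for all $y$, and then
$$\xi_1^2-m\xi_1+\xi_2^2+4\ell\xi_2=0\qquad\text{for }\ell=1,2.$$
Hence $\xi_2=0$ and $\xi_1\in\{0,m\}$. ∎

### 3.2. Mechanisms with prescribed increments

Let
$$\mathbb L:=\{z\in\mathbb Z^2:z_1+z_2\text{ is even}\},\qquad k_\pm:=e_2\pm e_1.$$
An *edge* $zw$ is a pair of points of $\mathbb L$ with $w-z\in\{k_+,k_-\}$. As a graph, $\mathbb L$ is a square lattice. For an affine function $a$ on $\mathbb R$, denote its slope by $\dot a$ and set $\|a\|:=|a(0)|+|\dot a|$.

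In the next statement affine functions play the role of stream functions. Their slopes are horizontal displacements, and their constant terms keep track of area.

**Proposition 3.2** (Mechanism). *For every $n$ there is a constant $C_n$ with the following property. For each edge $zw$, let $S_{zw}$ consist of $0$ and at most $n$ other affine functions of norm at most $1/C_n$. Assume that this family is $4\mathbb Z^2$-periodic. Then there is a $4\mathbb Z^2$-periodic open set $U\subset\mathbb R^2$ such that:*

(i) *Let $(\psi_z)_{z\in\mathbb L}$ be affine functions whose increments $a_{zw}:=(\psi_w-\psi_z)(z_2+\cdot)$ all have norm at most $\beta\le1/C_n$. Assume that $a_{zw}\in S_{zw}$ for all edges in $[-N-2,N+2]^2$. Then there is a Lipschitz map $u:\mathbb R^2\to\mathbb R^2$ with*
$$\det\nabla u=1,\qquad|\nabla u-\operatorname{Id}|\le C_n\beta,\qquad u(z)=z+\dot\psi_ze_1\quad(z\in\mathbb L),$$
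*which is locally a rigid motion on $U\cap(-N-1,N+1)^2$.*

(ii) *Let $v:\mathbb R^d\to\mathbb R^d$ be continuous and a rigid motion on each component of $U\times\mathbb R^{d-2}$. Then $v(z)=T(z+\zeta_ze_1)$ for all $z\in\mathbb L$, for some rigid motion $T$ and real numbers $\zeta_z$ such that $\zeta_w-\zeta_z\in\{\dot a:a\in S_{zw}\}$ on every edge.*

*Proof.*

*Step 1. Geometry.*

To $z\in\mathbb L$ we attach the *brick* $K_z:=z+[-\frac34,\frac34]\times[-\frac14,\frac14]$. Put $\nu:=3n+24$ and $\rho:=1/(12\nu)$.

For an edge $zw$ with $w=z+k_\pm$, we connect $K_z$ to $K_w$ by two vertical *stacks*, centred on the lines $x_1=z_1\pm\frac13$ and $x_1=z_1\pm\frac23$. Each stack consists of $\nu$ translates of $\rho\overline{\mathcal J}$, centred at the heights $z_2+t_j$, where
$$t_j:=\tfrac14+(6j-3)\rho,\qquad1\le j\le\nu.$$
The stacks are pairwise disjoint. The bottom side of each lies in $\partial K_z$, and its top side in $\partial K_w$.

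In the $j$-th box we place the rescaled switch with parameter $m_j/\rho$, where the *slips* $m_j$ are chosen in Step 2. Let $U$ consist of all struts, together with the interior of the union of all bricks and closed jaws.

*Step 2. Choice of the slips.*

Given an affine function $a$ and a triple of consecutive switches, the identity $\sum_jm_j(t-t_j)=a(t)$ has the solutions
$$m^0+\tau(1,-2,1),\qquad\tau\in\mathbb R.$$
The entries of $m^0$ can be taken to be fixed rational combinations of $a(0)$ and $\dot a$. We say that such a triple *represents* $a$. Its slips add up to $\dot a$.

Write $S_{zw}=\{0,a_1,\dots,a_k\}$. In the first stack, let disjoint triples represent $a_1,\dots,a_k$. In the second, let disjoint triples represent
$$b,\ a_1-b,\ \dots,\ a_k-b,\qquad\text{where }b(t):=\tau_0t.$$
All other slips vanish, and all slips vanish if $k=0$.

Choose $\tau_0$ and the parameters $\tau$ of the triples one after the other in $(0,\min_i\|a_i\|)$. Take each of them outside the rational span of the earlier ones and of the coefficients of the $a_i$. These choices are made periodically. For $C_n$ large, $|m_j|/\rho\le m_0$.

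Suppose that a sum of distinct slips from the first stack equals a sum of distinct slips from the second. No nonempty proper subfamily of $(1,-2,1)$ has sum zero. Comparing coefficients of each $\tau$ thus shows that every triple is used entirely or not at all. Comparing coefficients of $\tau_0$ then shows that the second sum is either empty, or uses $b$ and exactly one $a_i-b$. The common value is therefore $0$ or some $\dot a_i$.

*Step 3. Proof of* (ii).

Adjacent jaws of consecutive switches lie in the same component of $U$. The same is true of an extreme jaw and the interior of the adjacent brick. By Lemma 3.1(ii), the rigid motions of $K_z$ and $K_w$ differ by a translation $se_1$, where $s$ is a sum of distinct slips in each of the two stacks. Step 2 gives the claim.

*Step 4. Proof of* (i).

Consider an edge with $a_{zw}\in S_{zw}$. If $a_{zw}=a_i$, call *active* the triple of $a_i$ in the first stack and the triples of $b$ and $a_i-b$ in the second. If $a_{zw}=0$, no switch is active. For each stack $\Sigma$ of this edge set
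$$\psi_\Sigma(x_2):=\psi_z(x_2)+\sum_{j\text{ active}}m_j\,\rho\,\Theta\Big(\frac{x_2-z_2-t_j}\rho\Big),\qquad\Theta(s):=\frac s2+H_1(s).$$
We have $\Theta(s)=0$ for $s\le-1$ and $\Theta(s)=s$ for $s\ge1$. So $\psi_\Sigma$ equals $\psi_z$ below the stack and $\psi_w$ above it.

Take a smooth partition of unity $(\chi_z)_{z\in\mathbb L}$, made of translates of one compactly supported function, with $\chi_z=1$ on $K_z$. Take smooth cut-offs $\chi_\Sigma$, again translates of one function, equal to $1$ on $\Sigma$ and supported in its $\frac1{50}$-neighbourhood. Define
$$\psi^0(x):=\sum_z\chi_z(x)\psi_z(x_2),\qquad\psi:=\psi^0+\sum_\Sigma\chi_\Sigma\,(\psi_\Sigma-\psi^0),$$
where $\Sigma$ runs over the stacks just considered. Then $\psi=\psi_z$ on $K_z$ and $\psi=\psi_\Sigma$ on $\Sigma$. On $B_2(z)$, the function $\psi-\psi_z$ has $C^{1,1}$ norm at most $C(n)\beta$. Hence
$$|\nabla^2\psi|\le C(n)\beta\qquad\text{on }\mathbb R^2.$$

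We use $\psi$ as a generating function, in the classical sense of Hamiltonian mechanics. For $C_n$ large, the maps
$$X_1(x):=x+\partial_1\psi(x)\,e_2,\qquad X_2(x):=x+\partial_2\psi(x)\,e_1$$
are bi-Lipschitz homeomorphisms of $\mathbb R^2$ with the same Jacobian $1+\partial_{12}\psi$. Thus $u^0:=X_2\circ X_1^{-1}$ has Jacobian $1$, and $|\nabla u^0-\operatorname{Id}|\le C(n)\beta$. On the bricks and on the stacks $\Sigma$ we have $\partial_1\psi=0$, so $u^0(x)=x+\partial_2\psi(x)e_1$ there.

It follows that $u^0$ is the translation by $\dot\psi_ze_1$ on $K_z$, and a translation on each inactive box of a stack $\Sigma$. On an active box with centre $x^j$ it is, up to a translation,
$$x\mapsto x+m_jH_1'\big((x_2-x^j_2)/\rho\big)e_1.$$
We replace this last map by $x^j+\rho\,\Phi_{m_j/\rho}((x-x^j)/\rho)$, which has the same values on the jaws and on the boundary of the box. The resulting map $u$ has all the required properties. ∎

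### 3.3. From rigid bodies to balls

The following lemma is where finite extensibility turns particles into a mechanism.

**Lemma 3.3** (Chains of balls). *Let $\mathcal U\subset\mathbb R^d$ be open and $4\mathbb Z^d$-periodic, and let $\kappa>0$. There are a filler $E\subset\mathcal U$ and numbers $\eta>0$, $R\ge10$ with the following property.*

*Let $x\in\mathbb R^d$, and let $u:B_R(x)\to\mathbb R^d$ be $L$-Lipschitz with $\mathfrak d(\nabla u)\le\eta$ a.e. in $E\cap B_R(x)$. Then $|u-v|\le\kappa$ on $B_2(x)$ for some continuous $v:\mathbb R^d\to\mathbb R^d$ that is a rigid motion on each component of $\mathcal U$.*

*Proof.*

*Step 1. Tangent balls move together.*

Suppose that a Lipschitz map equals rigid motions $T$ and $T'$ on two balls that are tangent at $p$. For a tangent vector $\mathbf t$, the point $p+s\mathbf t$ is within $O(s^2)$ of both balls. So $(T-T')(p+s\mathbf t)=O(s^2)$, and the affine maps $T,T'$ agree on the tangent hyperplane. As both preserve orientation, $T=T'$.

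*Step 2. A sequence of fillers.*

Let $\mathcal G_n$ be the union of the lines parallel to the axes through points of $n^{-1}\mathbb Z^d$. Place a closed ball of diameter $n^{-2}$ at each point of $\mathcal G_n\cap n^{-2}\mathbb Z^d$. These balls have disjoint interiors and cover $\mathcal G_n$, and consecutive ones are tangent. Their volume fraction is at most $dn^{1-d}$.

Let $K$ be a closed axis-parallel cube of side at most $1$ with vertices in $n^{-1}\mathbb Z^d$. Shrink the balls centred in $K$ about their centres by the factor $1-\eta$. We claim that, for $\eta$ small enough, every $L$-Lipschitz map on $\mathbb R^d$ with $\mathfrak d(\nabla u)\le\eta$ on these balls is within $1/n$ of a rigid motion on $\mathcal G_n\cap K$.

Otherwise, take counterexamples with $\eta\downarrow0$, subtract constants, and pass to a locally uniform limit. By Lemma A.1, the limit is a rigid motion on each unshrunk ball. By Step 1 and the connectedness of $\mathcal G_n\cap K$, it is a single rigid motion on their union, which is a contradiction.

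There are finitely many cubes $K$ up to translation, so one value $\eta_n\in(0,1)$ works for all of them. Let $E_n$ be the union of those balls, shrunk by the factor $1-\eta_n$, that are contained in $\mathcal U$.

*Step 3. Conclusion.*

We show that $(E_n,\eta_n,n)$ works for some large $n$. If not, take counterexamples $u_n$ on $B_n(x_n)$ and extend them to $L$-Lipschitz maps on $\mathbb R^d$. By periodicity and compactness, we may assume that $x_n$ converges and that $u_n\to v$ locally uniformly.

Each point of $\mathcal U$ has a neighbourhood that, for large $n$, lies in a cube $K$ as above whose balls are all contained in $\mathcal U\cap B_n(x_n)$. By Step 2 and the Lipschitz bound, $u_n$ is within $C/n$ of a rigid motion on $K$. So $v$ is locally a rigid motion in $\mathcal U$, and hence a rigid motion on each component. This contradicts the choice of $u_n$. ∎

### 3.4. Encoding of local rules

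A *local rule* consists of:

- a finite alphabet $\mathcal A$ containing a blank letter $0$;
- a set of allowed $3\times3$ blocks of letters, containing the blank block;
- a *slope* $\pi:\mathcal A\to\{0,1,2,3\}$ with $\pi(0)=0$, which is constant along each row of every allowed block.

A pattern on a square of $\mathbb Z^2$ is *valid* if all its $3\times3$ blocks are allowed. Its $j$-th row then has a well-defined slope $\pi_j$. Let $\mathcal P$ be the set of valid $5\times5$ patterns, and let $\pi(P)$ be the slope of the central row of $P\in\mathcal P$.

Denote by $[z]$ the class of $z$ in $\mathbb L/2\mathbb L$, a group with four elements. A *coding* consists of a number $\gamma>0$ and of *codes* $c_{[z]}(P)$ for all classes and all $P\in\mathcal P$. The codes of the blank pattern are zero. The other codes and $\gamma$ are positive and linearly independent over $\mathbb Q$.

**Proposition 3.4** (Simulation). *For each local rule there is a constant $C_0\ge100$ with the following property. For every coding whose entries are at most $\delta/C_0$, there are a filler $E$ and numbers $\eta,\alpha>0$, $R\ge10$ such that:*

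(i) *From patterns to deformations. Consider a valid pattern on $\mathbb Z^2\cap[-N-R,N+R]^2$. Let $\beta$ be the maximum of $\gamma$ and of the codes of its $5\times5$ blocks. Set $h(s):=\int_0^s\pi_{\lfloor t\rfloor}\,dt$, with $\pi_j:=0$ for rows outside the square. For each $A\in SL(d)$ with $|A-\operatorname{Id}|\le\alpha$, there is a Lipschitz map $u:\mathbb R^d\to\mathbb R^d$ with*
$$\det\nabla u=1,\qquad|\nabla u-\operatorname{Id}|\le C_0\beta,\qquad\nabla u\in SO(d)\ \text{ a.e. in }E\cap Q_N,$$
$$|u(x)-A(x+\gamma h(x_2)e_1)|\le C_0.$$

(ii) *From deformations to patterns. Let $u:Q_N\to\mathbb R^d$ be $L$-Lipschitz. Call $z\in\mathbb L$ good if $B_R(z)\subset Q_N$ and $\mathfrak d(\nabla u)\le\eta$ a.e. in $E\cap B_R(z)$. Each good $z$ carries a pattern $P_z\in\mathcal P$, determined by $[z]$ and $|u(z+k_+)-u(z)|$. For every edge $zw$ with good endpoints, the patterns $P_z$ and $P_w$, centred at $z$ and $w$, agree on their overlap, and*
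$$\Big||u(w)-u(z)|-|w-z+se_1|\Big|\le\gamma^2,\qquad s:=\gamma\pi(P_z)+c_{[w]}(P_w)-c_{[z]}(P_z).\tag{3.1}$$

*Proof.*

*Step 1. The mechanism.*

A *label* of an edge $zw$ is a pair $(P,P')\in\mathcal P^2$ whose members agree on their overlap when centred at $z$ and $w$. Let $S_{zw}$ consist of the functions
$$t\mapsto\gamma\pi(P)\,t+c_{[w]}(P')(t-1)-c_{[z]}(P)\,t,$$
where $(P,P')$ runs over the labels. The blank label gives $0$. The family is $4\mathbb Z^2$-periodic because $4\mathbb Z^2\subset2\mathbb L$. Proposition 3.2 with $n=|\mathcal P|^2$ provides a set $U$.

The slope of the above function is $s=\gamma\pi(P)+c_{[w]}(P')-c_{[z]}(P)$. By linear independence, $s$ determines the label. Moreover, $s\mapsto|k_\pm+se_1|$ is injective on $(-1,1)$. We can therefore choose $\kappa\le\gamma^2/2$ so that the lengths $|w-z+se_1|$ of distinct labels of any one edge differ by more than $4\kappa$. Lemma 3.3 with $\mathcal U=U\times\mathbb R^{d-2}$ gives $E,\eta,R$.

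*Step 2. Proof of* (ii).

Let $v$ be as in Proposition 3.2(ii). The increments $\zeta_w-\zeta_z$ give a label to each edge.

Around a face with corners $z,\,z+k_+,\,z+k_-,\,z+k_++k_-$, the increments along the two paths from bottom to top have equal sums. The four corners lie in distinct classes. By linear independence, the two edges of the face that meet at a corner assign the same pattern to it. Consequently all four edges at a site assign it the same pattern.

For a good site $z$, Lemma 3.3 gives such a map $v$ with $|u-v|\le\kappa$ on $B_2(z)$. Let $P_z$ be its pattern at $z$. On each of the four edges at $z$, the distances between the images of the endpoints under $u$ and under $v$ differ by at most $2\kappa$. The labels of these edges are thus determined by $u$. In particular, two adjacent good sites give the same label to their common edge, and (ii) follows.

*Step 3. Proof of* (i).

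Let $P_z$ be the $5\times5$ block of the pattern centred at $z$ if it fits in the square, and the blank block otherwise. Define affine functions by $G_0:=0$ and $G_{j+1}(t)-G_j(t):=\pi_j(t-j)$, and set
$$\psi_z(t):=\gamma G_{z_2}(t)+c_{[z]}(P_z)(t-z_2).$$
All increments have norm at most $5\beta$, and they belong to $S_{zw}$ for edges in $[-N-2,N+2]^2$. Also $\dot\psi_z=\gamma h(z_2)+c_{[z]}(P_z)$.

Take the map given by Proposition 3.2(i), extended by the identity in the last $d-2$ variables. It proves the claim for $A=\operatorname{Id}$, with constants depending only on the rule and on $d$.

This map is a rigid motion on a slightly larger concentric ball around each ball of $E$ that meets $Q_N$. By periodicity, these larger balls can be taken disjoint and of equal radius. Lemma A.3 then gives the claim for general $A$, once $\alpha$ is so small that the gradient changes by at most $\gamma$. ∎

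## 4. Proof of the main results

### 4.1. Preliminaries

We rescale by $N=1/\varepsilon$. Call $u:Q_N\to\mathbb R^d$ *admissible* if it is $L$-Lipschitz and $\mathfrak d(\nabla u)\le\eta$ a.e. in $E\cap Q_N$. Maps of finite energy are admissible. Conversely, the maps of Proposition 3.4(i) have energy density at most $\sup_{\mathcal K}W$ on $Q_N$, since $C_0\beta\le\delta$.

If $u$ is admissible, the patterns $P_z$ assemble into one valid pattern on $\mathbb Z^2\cap[-N+2R,N-2R]^2$, which we call the *pattern of $u$*. Indeed, the points of $\mathbb L$ in any $5\times5$ square are connected by edges within that square, so they all assign the same letter to its centre. Each $3\times3$ block is contained in some $P_z$, and is therefore allowed.

For $d\ge3$, periodicity allows the same construction in each plane $\mathbb R^2\times\{y\}$ with $y\in4\mathbb Z^{d-2}$ and $|y|_\infty\le N/2$. Everything below applies in each of these planes.

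We always take $\gamma\le10^{-3}$. All codes are taken to be at most $\gamma^2$, with one exception in Section 4.3. If $w=z+k_\pm$ and the two codes in (3.1) are at most $\gamma^2$, Taylor's formula gives
$$\Big||u(z+k_\pm)-u(z)|-\Big(\sqrt2\pm\frac{\gamma\,\pi(P_z)}{\sqrt2}\Big)\Big|\le8\gamma^2.\tag{4.1}$$

**Lemma 4.1** (Boundary values constrain the slopes). *Let $\xi\in\{1,2\}$, and let $u$ be admissible with $|u-F_{\gamma\xi}x|\le\gamma^2N$ on $\partial Q_N$. Assume that the codes of $P_z$ are at most $\gamma^2$ for all $z$ in the square that carries the pattern of $u$. If $N$ is large enough, this pattern has no $N/10$ consecutive rows with a common slope different from $\xi$.*

*Proof.* Write the square as $[-n,n]^2$ with $n\in\mathbb N$. For $0\le l\le2n-1$, choose a path $z,z+k_+,\dots,z+lk_+$ in $\mathbb L\cap[-n,n]^2$ that starts in the bottom row and ends in one of the last two columns.

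Both endpoints are within $2R+2$ of $\partial Q_N$. For large $N$, therefore,
$$|u(z+lk_+)-u(z)|\ge l\,|F_{\gamma\xi}k_+|-3\gamma^2N\ge l\Big(\sqrt2+\frac{\gamma\xi}{\sqrt2}\Big)-3\gamma^2N.$$
Summing (4.1) along the path gives
$$\sum_{j=-n}^{-n+l-1}(\pi_j-\xi)\ge-27\gamma N.$$
A path in the direction $k_-$, ending in one of the first two columns, bounds the same sum from above by $27\gamma N$. Slopes are integers, so a run of rows with a common slope different from $\xi$ has length at most $54\gamma N+2<N/10$. ∎

### 4.2. Proof of Theorem 2.2(i)

We design a rule whose nonblank patterns are laminates of the slopes $1$ and $3$. All bands of a laminate have the same height $n$. There are fewer than $n$ bands, and $n$ belongs to a very sparse set. The mean slope $2$ is then available at some scales and not at others.

*Step 1. The rule.*

Fix a deterministic Turing machine with a one-sided tape and a distinguished *signal* state. Started on the blank tape, it must run forever and be in the signal state exactly at times $n_1-1<n_2-1<\cdots$, where
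$$n_{k+1}>n_k^3\qquad\text{for all large }k.\tag{4.2}$$
For instance, the machine can store an integer $m$ in unary, repeatedly replace it by $2^m$ in time polynomial in $2^m$, and signal once after each replacement.

A *working letter* records a slope in $\{1,3\}$, whether its row is *marked*, whether its column is marked, two bits $\mathsf a,\mathsf b$, and the content of a tape cell. This content includes the state of the machine if the head is present. We write $(i,j)$ for the site in column $i$ and row $j$, and impose the following conditions.

**(R1)** Slopes and row marks are constant along rows. Column marks are constant along columns. If row $j$ is unmarked, then $\pi_j=\pi_{j-1}$.

**(R2)** On marked rows, $\mathsf a=1$. On unmarked rows, $\mathsf a(i,j)=0$ if column $i$ is marked, and $\mathsf a(i,j)=\mathsf a(i-1,j-1)$ otherwise. If row $j$ is marked, then column $i$ is marked if and only if $\mathsf a(i-1,j-1)=1$.

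**(R3)** If column $i$ is marked, then $\mathsf b(i,j)=0$ and $\mathsf b(i-1,j)=1$. If it is unmarked, then $\mathsf b(i,j)$ equals $\mathsf b(i-1,j-1)$ when row $j$ is marked, and $\mathsf b(i,j-1)$ when it is not.

**(R4)** In each column, a tape starts at every marked row and extends upwards until just before the next one. In a marked column, the tapes hold the initial configuration. In an unmarked column, each cell is computed from the three nearest cells of the preceding column by one step of the machine, ignoring cells of other tapes. In the column preceding a marked column, every head is in the signal state.

A $3\times3$ block is allowed if it is blank, or if it consists of working letters and satisfies every instance of (R1)–(R4) that involves only its sites.

Apply Proposition 3.4 to this rule. Set
$$\mathcal F:=\{AF_{2\gamma}:A\in SL(d),\ |A-\operatorname{Id}|<\alpha\},$$
decreasing $\alpha$ so that $|\Lambda x-F_{2\gamma}x|\le\gamma^2/2$ on $Q$ for all $\Lambda\in\mathcal F$.

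*Step 2. Bounded energy at the scales $N=n_k^{3/2}$.*

Let $n=n_k$ be large, and mark the rows and columns whose index is a multiple of $n$. Let $\bar\imath,\bar\jmath\in\{0,\dots,n-1\}$ be the residues of $i,j$ modulo $n$, and let $l(j):=\lfloor j/n\rfloor+\lfloor n/2\rfloor$. For $|j|\le N+R$ we have $0\le l(j)\le n-2$. Define
$$\pi_j:=2+(-1)^{l(j)},\qquad\mathsf a(i,j):=\mathbf 1_{\bar\jmath\le\bar\imath},\qquad\mathsf b(i,j):=\mathbf 1_{\bar\imath>l(j)}.$$
At $(i,j)$, put the content of tape cell $\bar\jmath$ at time $\bar\imath$. Up to time $n-1$ the head stays in the first $n$ cells, and at time $n-1$ it signals. So (R1)–(R4) hold on $[-N-R,N+R]^2$.

Here $|h(s)-2s|\le n=o(N)$ on $[-N,N]$. After rescaling, the maps of Proposition 3.4(i) converge uniformly to $AF_{2\gamma}x$ and have bounded energy. Hence $\overline W^-<\infty$ on $\mathcal F$.

*Step 3. No admissible maps at the scales $N=n_k^3$.*

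Suppose that $u$ is admissible and $|u-F_{2\gamma}x|\le\gamma^2N$ on $\partial Q_N$, with $k$ large. By Lemma 4.1, its pattern consists of working letters. By the same lemma and (R1), its marked rows $j_1<\dots<j_m$ satisfy
$$j_{l+1}-j_l\le N/9,\qquad j_m-j_1\ge N.\tag{4.3}$$

Consider two consecutive marked rows at distance $n$, and follow (R2) along the diagonals between them. We find that a column at distance at least $n$ from the left side is marked if and only if none of the $n-1$ preceding columns is marked. In the right half of the square, the marked columns thus form a progression of step $n$. Consequently all the gaps $j_{l+1}-j_l$ equal the same number $n$.

Let $i_0$ and $i_0+n$ be consecutive marked columns in the right half. By (R4), the machine signals at time $n-1$, so $n$ belongs to the sequence $(n_l)$. Since $n<N$, (4.2) gives $n\le n_k$.

By (R3) and induction on $l$,
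$$\mathsf b(i_0+l,j_{l+1})=0\qquad\text{for }0\le l\le\min(m,n)-1.$$
On the other hand, $\mathsf b=1$ on column $i_0+n-1$. Thus $m<n$, and
$$j_m-j_1<n^2\le n_k^2<N,$$
which contradicts (4.3).

Along $\varepsilon=n_k^{-3}$, no sequence of finite energy can therefore converge to $\Lambda x$ with $\Lambda\in\mathcal F$. Hence $\overline W^+=\infty$ on $\mathcal F$. ∎

### 4.3. Proof of Theorem 2.2(ii)

We add a state of slope $2$ that is available at every scale but is expensive.

Enlarge the previous alphabet by a letter $*$ with $\pi(*)=2$. The only allowed block containing $*$ is the constant one. Let $P_*$ be the corresponding $5\times5$ pattern, and let $C_0$ be the constant of this new rule. Fix
$$c_{[0]}(P_*):=\beta_*:=\delta/C_0.$$
All other codes are at most $\gamma^2$, where $\gamma\le\beta_*/100$ is chosen below. Define $\mathcal F$ as before.

*Step 1. Upper bounds.*

The constant pattern $*$ is valid at all scales, so $\overline W^+<\infty$ on $\mathcal F$. The laminates of Step 2 in Section 4.2 do not contain $P_*$, and so they have $\beta=\gamma$. By (2.1),
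$$\overline W^-\le M(C_0\gamma)^2\qquad\text{on }\mathcal F.\tag{4.4}$$

*Step 2. Lower bound.*

Let $N=n_k^3$ be large, and let $u$ be admissible with $|u-F_{2\gamma}x|\le\gamma^2N$ on $\partial Q_N$. In each of the planes of Section 4.1, the pattern of $u$ either contains no $*$ or is constantly $*$. Step 3 of Section 4.2 excludes the first case.

For every $z\in4\mathbb Z^d\cap Q_{N/2}$, estimate (3.1) thus holds on the edge from $z$ to $z+k_-$, with $s\le-\frac9{10}\beta_*$. It follows that
$$|u(z+k_-)-u(z)|\ge\sqrt2+\beta_*/2.$$
A rigid motion would give the value $\sqrt2$. By Lemma A.1 and compactness,
$$\int_{B_2(z)}\mathfrak d(\nabla u)^2\ge c_*>0,$$
where $c_*$ depends only on $d$, $L$ and $\beta_*$.

These balls are disjoint, and there are at least $(N/5)^d$ of them. Hence (2.1) gives $\overline W^+\ge10^{-d}c_*/M$ on $\mathcal F$. This bound does not depend on $\gamma$. Comparison with (4.4) proves the theorem for $\gamma$ small enough. ∎

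### 4.4. Proof of Theorem 2.3

Take $\mathcal A=\{0,1\}$ with $\pi(1)=1$, and allow only the two constant blocks. Proposition 3.4(i) gives $\overline W^+(\operatorname{Id})<\infty$ and $\overline W^+(F_\gamma)<\infty$ for every $E'\subset E$.

Call $z\in\mathbb L$ *intact* if no ball meeting $B_R(z)$ has been deleted. These events have a finite range of dependence, and their probabilities tend to $1$ uniformly as $\mathsf p\downarrow0$. Put $\theta:=\gamma^2/(36L)$. By Lemma A.2, if $\mathsf p_0$ is small, then almost surely, for all large $n$, the set
$$\Delta_n:=\{ak_++bk_-:a,b\in\mathbb Z,\ |a|,|b|\le n\}$$
contains a connected set $\mathcal C_n$ of intact sites with $|\Delta_n\setminus\mathcal C_n|\le\theta|\Delta_n|$.

Fix such a realization, and suppose that $I^-(u_*)<\infty$. Along some sequence $N\to\infty$ there are then maps $u$ of finite energy on $Q_N$ with $\|u-u_*\|_\infty=o(N)$. Take $n=\lfloor N/4\rfloor$. The sites of $\mathcal C_n$ are good, so they all carry the same constant pattern.

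Suppose first that this pattern is blank. Consider the $n^2$ edges from $z=ak_++bk_-$ to $z+k_+$, with $0\le a,b<n$. They lie in $\{x_2\ge0\}$. By telescoping, the average of $u(z+k_+)-u(z)$ over these edges is $F_\gamma k_++o(1)$.

At most $18\theta n^2$ of them have an endpoint outside $\mathcal C_n$, and for those $|u(z+k_+)-u(z)|\le2L$. Using (4.1) on the others, we obtain
$$\sqrt2+\frac\gamma{\sqrt2}\le|F_\gamma k_+|\le\sqrt2+9\gamma^2+o(1),$$
which is false for large $N$.

If the pattern is constantly $1$, use instead the edges from $z$ to $z+k_-$ with $-n\le a,b<0$. They lie in $\{x_2\le0\}$, and the same argument gives
$$\sqrt2\le\sqrt2-\frac\gamma{\sqrt2}+9\gamma^2+o(1).$$
This is also false, so $I^-(u_*)=\infty$. ∎

### 4.5. Proof of Theorem 2.4

Take $\mathcal A=\mathcal T\cup\{0\}$, with slope $1$ on $\mathcal T$. Allow the blank block and all correctly tiled blocks. Define $\mathcal F$ as in Section 4.2, with $F_\gamma$ in place of $F_{2\gamma}$.

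If $\mathcal T$ tiles the plane, Proposition 3.4(i) gives $\overline W^+<\infty$ on $\mathcal F$. Conversely, suppose that $\overline W^-(\Lambda)<\infty$ for some $\Lambda\in\mathcal F$. Lemma 4.1 with $\xi=1$ yields nonblank valid patterns on arbitrarily large squares. A diagonal extraction produces a tiling of the plane. This proves (i).

For (ii), suppose that $\Lambda x+\varphi$ has finite energy on $Q_{2k}$ for a periodic $\varphi$. Its extension $u$ to $\mathbb R^d$ is admissible on every cube. The pattern $P_z$ depends only on $[z]$ and $|u(z+k_+)-u(z)|$, so the pattern of $u$ is $4k\mathbb Z^2$-periodic. Lemma 4.1, applied for large $N$, shows that it is not blank. It is therefore a doubly periodic tiling. ∎

### 4.6. Proof of Corollary 2.5

For $a_0\in(a_*,\frac{a_*+a_1}2)$, choose $\lambda>0$ with $g(\lambda^d)<\infty$ and $\lambda\sqrt d<a_0$. Set $\widetilde W(y,\Lambda):=W(y,\lambda\Lambda)$. This integrand satisfies (a) and (c) of Hypothesis 2.1 with
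$$L=a_1J_*^{-1/d},\qquad\delta=\frac{a_1-a_*}{4a_1},$$
and these constants do not depend on $a_0$ or $E$. Take $E$ and $\eta$ from Theorem 2.2(i), or from Theorem 2.3 with $\mathsf p=0$.

For $y\in E$, the domain of $\widetilde W(y,\cdot)$ lies in the compact set
$$\big\{\Lambda:\ |\Lambda|\le\sqrt d\,a_0/a_*,\ \det\Lambda\ge(a_*/a_0)^d\big\}.$$
As $a_0\downarrow a_*$, these sets decrease to $SO(d)$, by the equality case of the arithmetic-geometric mean inequality. Thus (b) holds for $a_0$ close to $a_*$. The substitution $u\mapsto\lambda u$ transfers the conclusions from $\widetilde W$ to $W$. ∎

## A. Appendix

### A.1. Rigidity

Friesecke, James and Müller [14, Theorem 3.1] proved that, on a ball $B$,
$$\min_{O\in SO(d)}\|\nabla u-O\|_{L^2(B)}\le C\|\mathfrak d(\nabla u)\|_{L^2(B)}\qquad\text{for all }u\in W^{1,2}(B;\mathbb R^d).$$
We use only the following immediate consequence, which goes back to Reshetnyak.

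**Lemma A.1.** *If Lipschitz maps $u_j$ converge uniformly on a ball $B$ and $\int_B\mathfrak d(\nabla u_j)^2\to0$, then their limit is a rigid motion.*

### A.2. Percolation

**Lemma A.2.** *For all $r,\theta>0$ there is $\epsilon_0>0$ with the following property. Consider an $r$-dependent site percolation on $\mathbb Z^2$ in which each site is open with probability at least $1-\epsilon_0$. Almost surely, for all large $n$, the square $[-n,n]^2$ contains a connected set of at least $(1-\theta)(2n+1)^2$ open sites.*

*Proof.* By Liggett, Schonmann and Stacey [16], the field dominates an independent site percolation whose parameter tends to $1$ as $\epsilon_0\downarrow0$. For a parameter close enough to $1$, Deuschel and Pisztora [12, Theorem 1.1] show that the required increasing event fails with probability at most $e^{-cn}$. The Borel–Cantelli lemma concludes. ∎

### A.3. Perturbation of the macroscopic strain

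**Lemma A.3.** *Let $0<r<r'\le\frac12$, and let the balls $B_{r'}(x_j)$ be disjoint. Let $u:\mathbb R^d\to\mathbb R^d$ be Lipschitz and a rigid motion on each of them. For $A\in SL(d)$ close enough to the identity, there is a volume-preserving diffeomorphism $\Xi$, equal to the identity outside these balls, such that*
$$|\nabla\Xi-\operatorname{Id}|\le C|A-\operatorname{Id}|$$
*and $A\,u\circ\Xi$ is a rigid motion on each $B_r(x_j)$. The constant $C$ and the required closeness depend only on $d,r,r'$.*

*Proof.* We work in one ball, centred at the origin, on which $\nabla u=O\in SO(d)$. Write $A=e^Z$ with $\operatorname{tr}Z=0$, and put $Y:=-O^{-1}ZO$. Take a smooth $\chi$ supported in $B_{r'}$ and equal to $1$ on $B_{(r+r')/2}$. The field
$$X_i(x):=\frac1d\sum_{k=1}^d\partial_k\Big[\chi(x)\big((Yx)_ix_k-(Yx)_kx_i\big)\Big]$$
is divergence-free, and it equals $Yx$ on $B_{(r+r')/2}$. For small $Y$, its time-one map $\Xi$ equals $e^Yx$ on $B_r$. There $\nabla(A\,u\circ\Xi)=AOe^Y=O$. ∎
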